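\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theor}{Theorem}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dchi}{{\rm d}\chi}

\title{Moving the Root: a Short Proof of the\\ Hyperpfaffian-Cactus Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Abdesselam's Hyperpfaffian-cactus theorem in its full generality, and hence of the Pfaffian-tree theorem of Masbaum and Vaintrob. One use of the Leibniz rule shows that each term in the expansion of the Berezin integral is independent of the root. This makes the signs of the cacti well defined, and it also forces all the other terms to vanish.
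\end{abstract}

\section{Introduction}

Masbaum and Vaintrob~\cite{MV} found an analogue of the matrix-tree theorem in which a Pfaffian enumerates, with signs, the spanning trees of a $3$-uniform hypergraph. Abdesselam~\cite{Ab} extended it to hyperedges of arbitrary, possibly different, odd sizes. The Pfaffian then becomes a Berezin integral and the trees are called cacti. This Hyperpfaffian-cactus theorem, the main result of~\cite{Ab}, is Theorem~\ref{cactus} below.

The $3$-uniform case has several proofs. The first one~\cite{MV} is an induction by edge contraction. Hirschman and Reiner~\cite{HR} use a sign-reversing involution. Burman, Ploskonosov and Trofimova~\cite{BPT}, and later Matoya and Oki~\cite{MO}, use expansions of Cauchy-Binet type and then identify the determinant attached to a tree with its sign. For the general theorem the only proof we know of is that of~\cite{Ab}. Most of it is spent on two separate tasks. One is to show that the sign of a cactus does not depend on its root, by a sequence of rearrangements of words along the path between two roots. The other is to discard the unwanted terms, by factoring each interaction into differences of variables and treating repeated hyperedges, cycles and disconnected configurations in turn.

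We replace both by one observation. Each term of the expansion is a product $P$ annihilated by the sum $\pa$ of the Grassmann derivatives. When $P$ has the relevant degree, $\chi_i\chi_jP=0$, and applying $\pa$ gives
\[
\chi_iP=\chi_jP .
\]
So the root can be moved freely. If it is moved from one connected component to another, the two sides have no monomial in common and must both be zero. A connected configuration of this degree is a cactus, by a count of edges. Thus no cycle is ever examined, and the only sign we compute is that of rotating a sequence of odd length.

The other ingredients are known. From~\cite{Ab} we keep the definitions, the idea of expanding the exponential over sets of hyperedges, and the evaluation of a cactus from the root outwards. The products of differences used there are, up to scalars, our elements $\pa Y_A$. A related calculus for unsigned hyperforests, with two variables per vertex and a product rule that removes cycles, is due to Caracciolo, Sokal and Sportiello~\cite{CSS}. The operator $\pa$ is the Koszul differential, familiar in combinatorics from the work of Orlik and Solomon~\cite{OS}, and multiplication by $\chi_i$ is its usual contracting homotopy. Our contribution is to derive from it both the consistency of the signs and all the cancellations.

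Section 2 recalls the rules of calculation. Section 3 treats, for completeness, the other theorem of~\cite{Ab}, a version of the all minors matrix-tree theorem~\cite{Ch} that goes back to Moon~\cite{Mo}. The argument there is the classical one by column operations, and we claim no novelty for it. Section 4 contains the new proof and does not depend on Section 3.

\section{A review of Grassmann-Berezin calculus}

We need only the following elementary facts (see~\cite{Be}). Let $R$ be a commutative ring containing $\mathbb Q$, let $[n]=\{1,\ldots,n\}$, and let $R[\chi]$ be the exterior algebra over $R$ with generators $\chi_1,\ldots,\chi_n$. Thus $\chi_i\chi_j=-\chi_j\chi_i$ and $\chi_i^2=0$. For a sequence $\al=(\al_1,\ldots,\al_k)$ in $[n]$ put $\chi_\al=\chi_{\al_1}\cdots\chi_{\al_k}$. The monomials $\chi_\al$ with $\al$ strictly increasing form a basis. Even elements are central, and a homogeneous element vanishes if its degree exceeds the number of variables it involves. For even $f,g$ without constant term, the exponential series terminate and $e^{f+g}=e^fe^g$.

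The derivative $\pa_i$ is the $R$-linear map such that $\pa_i(\chi_if)=f$ and $\pa_if=0$ whenever $f$ does not involve $\chi_i$. These maps anticommute and are odd derivations. Their sum $\pa=\pa_1+\cdots+\pa_n$ therefore satisfies
\begin{equation}\label{rules}
\pa\chi_i=1,\qquad \pa^2=0,\qquad
\pa(fg)=(\pa f)\,g+(-1)^{\deg f}f\,\pa g
\end{equation}
for homogeneous $f$.

The Berezin integral $\int\dchi_n\cdots\dchi_1\,f$, abbreviated to $\int\dchi\,f$, is the coefficient of $\chi_1\cdots\chi_n$ in $f$. If $\pi$ is a permutation of $(1,\ldots,n)$ with signature $\ep(\pi)$, then $\int\dchi\,\chi_\pi=\ep(\pi)$. More generally, the integral of a product of $n$ linear forms is the determinant of their coefficients.

\section{The all minors matrix-tree theorem}

Let $M$ be any $n\times n$ matrix over $R$, with column sums $B_j=\sum_iM_{ij}$. Let $I=\{i_1<\cdots<i_p\}$ and $J=\{j_1<\cdots<j_p\}$ be subsets of $[n]$. Write $\Sigma I$, $\Sigma J$ for the sums of their elements, and $M_{I^c,J^c}$ for $M$ with the rows in $I$ and the columns in $J$ removed.

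Let $\cF$ be a directed forest with vertex set $[n]$ and let $\cR\subset[n]\setminus J$. The pair $(\cF,\cR)$ is {\em admissible} if each tree contains exactly one element of $J\cup\cR$, its root, and is directed away from it, and if each tree rooted in $J$ contains exactly one element of $I$. We then let $\ep(\cF)$ be the signature of the permutation $\sigma$ for which $i_{\sigma(a)}$ lies in the tree of $j_a$.

\begin{theor}[\cite{Mo,Ab}]
\[
\det M_{I^c,J^c}=(-1)^{\Sigma I+\Sigma J}
\sum_{(\cF,\cR)\ {\rm admissible}}\ep(\cF)
\prod_{j\in\cR}B_j\prod_{(i,j)\in\cF}(-M_{ij}).
\]
\end{theor}

\begin{proof}
Put $c_{j_a}=\chi_{i_a}$ for $1\le a\le p$, and for $j\notin J$ put
\[
c_j=\sum_iM_{ij}\chi_i=B_j\chi_j+\sum_{i\ne j}(-M_{ij})(\chi_j-\chi_i).
\]
Laplace expansion along the columns in $J$ gives
\[
\int\dchi\ c_1\cdots c_n=(-1)^{\Sigma I+\Sigma J}\det M_{I^c,J^c}.
\]
When the product is expanded, each $j\notin J$ either joins $\cR$, with factor $\chi_j$, or receives a parent $i$, with factor $\chi_j-\chi_i$. In the second case we put $(i,j)$ in $\cF$. The scalar weights are those of the statement. It remains to evaluate the product of linear forms, which is unchanged when a multiple of one factor is added to another.

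If $\cF$ has a directed cycle, the factors along it add up to zero and the product vanishes. Otherwise $\cF$ is a forest directed away from the roots $J\cup\cR$. Let $r_a$ be the root of the tree of $i_a$. Subtracting the factors of the edges on the path from $r_a$ to $i_a$ turns $c_{j_a}$ into $\chi_{r_a}$. A factor is now repeated unless the $r_a$ are distinct elements of $J$, that is, unless the pair is admissible. In that case, sorting the $\chi_{r_a}$ costs $\ep(\cF)$ and leaves $\chi_j$ in position $j$ for every root $j$. Adding each parent's factor to those of its children, from the roots outwards, produces $\chi_1\cdots\chi_n$.
\end{proof}

\section{The Hyperpfaffian-cactus theorem}

Let $n$ be odd. For each odd $k$ with $3\le k\le n$, let $(y_\al)_{\al\in[n]^k}$ be a completely antisymmetric tensor with entries in $R$. In particular $y_\al=0$ if $\al$ has a repeated entry.

A {\em lobe} is a subset of $[n]$ of odd cardinality at least $3$. For a set $\cA$ of lobes, let $G(\cA)$ be the bipartite graph on $\cA\sqcup[n]$ that joins each lobe to its elements. We call $\cA$ a {\em cactus} if $G(\cA)$ is a tree. This graph has $|\cA|+n$ vertices and $\sum_{A\in\cA}|A|$ edges. Hence $\cA$ is a cactus if and only if $G(\cA)$ is connected and
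\begin{equation}\label{count}
\sum_{A\in\cA}(|A|-1)=n-1 .
\end{equation}

Given a cactus $\cA$, choose a root $i\in[n]$ and a {\em refinement} $\cC$, which consists of one ordering $\al=(\al_1,\ldots,\al_k)$ of each lobe $A\in\cA$. The {\em local root} of $A$ is the vertex $\al_s$ that follows $A$ on the path to $i$, and the {\em circulation} of $\al$ is
\[
\hat\al=(\al_{s+1},\ldots,\al_k,\al_1,\ldots,\al_{s-1}).
\]
The root lies in no circulation. Any other $j\in[n]$ lies in exactly one, that of the lobe following $j$ on the path to $i$. Writing $i$ and then all the circulations thus gives a permutation $\pi$ of $(1,\ldots,n)$. The circulations have even length, so their order does not affect $\ep(\pi)$. The {\em amplitude} is
\[
\cY_{i,\cC}=\ep(\pi)\prod_{\al\in\cC}y_\al .
\]
For example, if $\cC=\{(1,2,3),(3,4,5)\}$, the roots $1$ and $4$ give $\pi=(1,2,3,4,5)$ and $\pi=(4,5,3,1,2)$. Both amplitudes are $y_{123}\,y_{345}$.

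For any lobe $A$ and any set $\cA$ of lobes, define
\[
Y_A=y_\al\chi_\al,\qquad P_\cA=\prod_{A\in\cA}\pa Y_A ,
\]
where $\al$ is an ordering of $A$. Since $y_\al$ and $\chi_\al$ are both antisymmetric, $Y_A$ does not depend on that ordering. The element $\pa Y_A=\sum_{v\in A}\pa_vY_A$ has even degree $|A|-1$, so the factors of $P_\cA$ commute.

\begin{lemma}\label{move}
If a set $\cA$ of lobes satisfies \eqref{count}, then $\chi_iP_\cA$ does not depend on $i\in[n]$. If moreover $G(\cA)$ is disconnected, then $\chi_iP_\cA=0$.
\end{lemma}

\begin{proof}
Write $P=P_\cA$. By \eqref{rules} we have $\pa P=0$. By \eqref{count}, $\chi_i\chi_jP$ has degree $n+1$ and so vanishes. Therefore
\[
0=\pa(\chi_i\chi_jP)=\chi_jP-\chi_iP .
\]
If $G(\cA)$ is disconnected, let $S$ be the part of $[n]$ in one component, and take $i\in S$ and $j\in[n]\setminus S$. Each lobe of $\cA$ is contained in $S$ or disjoint from it, so $P$ is homogeneous, say of degree $d$, in the variables indexed by $S$. In these variables $\chi_iP$ has degree $d+1$ and $\chi_jP$ has degree $d$. Being equal, both are zero.
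\end{proof}

\begin{lemma}\label{value}
If $\cA$ is a cactus, then $\int\dchi\ \chi_iP_\cA=\cY_{i,\cC}$ for every root $i$ and every refinement $\cC$. This value depends only on $\cA$, and we denote it by $\cY_\cA$.
\end{lemma}

\begin{proof}
Multiply $\chi_i$ by the factors $\pa Y_A$ one at a time, in order of increasing distance from $i$. We claim that each can be replaced by the single term $\pa_vY_A$, where $v$ is the local root of $A$. Indeed, when $A$ is reached, the product so far is a multiple of $\chi_v$: either $v=i$, or $v$ lies in the circulation of a lobe nearer to $i$, whose factor has already been replaced. The terms $\pa_wY_A$ with $w\ne v$ are also multiples of $\chi_v$, so they contribute nothing.

Since $|A|$ is odd, rotating its ordering $\al$ into $(v,\hat\al)$ is an even permutation. Hence $Y_A=y_\al\chi_v\chi_{\hat\al}$ and $\pa_vY_A=y_\al\chi_{\hat\al}$. It follows that
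\[
\chi_iP_\cA=\chi_i\prod_{\al\in\cC}y_\al\chi_{\hat\al}
=\chi_\pi\prod_{\al\in\cC}y_\al ,
\]
whose integral is $\cY_{i,\cC}$. The left-hand side does not involve $\cC$, and by Lemma~\ref{move} it does not depend on $i$.
\end{proof}

\begin{theor}[\cite{Ab}]\label{cactus}
For every $i\in[n]$,
\[
\int\dchi\ \chi_i\exp\Bigg(
\sum_{\substack{3\le k\le n\\ k\ {\rm odd}}}\frac1{(k-1)!}
\sum_{\al\in[n]^k}y_\al\,\chi_{\al_2}\cdots\chi_{\al_k}\Bigg)
=\sum_{\cA\ {\rm cactus}}\cY_\cA .
\]
In particular the integral is independent of $i$.
\end{theor}

\begin{proof}
A lobe $A$ of size $k$ has $(k-1)!$ orderings $\al$ that begin with a given $v\in A$, and each of them satisfies $y_\al\chi_{\al_2}\cdots\chi_{\al_k}=\pa_vY_A$. The exponent is therefore $\sum_A\pa Y_A$, the sum being over all lobes. The square of $\pa Y_A$ is zero, as it has degree $2k-2>k$ in $k$ variables. So the exponential equals
\[
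\prod_A(1+\pa Y_A)=\sum_\cA P_\cA ,
\]
where $\cA$ runs over all sets of lobes. The term $\chi_iP_\cA$ can contribute to the integral only if its degree is $n$, which is condition \eqref{count}. If $G(\cA)$ is disconnected, such a term is zero by Lemma~\ref{move}. Otherwise $\cA$ is a cactus, and the term contributes $\cY_\cA$ by Lemma~\ref{value}.
\end{proof}

\noindent{\bf Remark.}
Suppose that only the tensor of order $k$ is nonzero, and put $T_\beta=\sum_vy_{(v,\beta)}$ for $\beta\in[n]^{k-1}$. The exponent is then $\sum_\beta T_\beta\chi_\beta$, summed over increasing $\beta$. In its exponential, the coefficient of $\chi_1\cdots\chi_{i-1}\chi_{i+1}\cdots\chi_n$ is the signed sum of the products $\prod T_\beta$ over all partitions of $[n]\setminus\{i\}$ into blocks $\beta$ of size $k-1$. This is the Hyperpfaffian~\cite{Ba,LT} of the restriction $T^{(i)}$ of $T$ to $[n]\setminus\{i\}$. Theorem~\ref{cactus} thus becomes
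\[
(-1)^{i-1}\,{\rm Pf}^{[k-1]}\big(T^{(i)}\big)=\sum_\cA\cY_\cA ,
\]
where the sum is over the cacti whose lobes all have size $k$. For $k=3$ this is the Pfaffian-tree theorem of~\cite{MV}.

\begin{thebibliography}{99}

\bibitem{Ab} A. Abdesselam, The Grassmann-Berezin calculus and theorems of the matrix-tree type, {\em Adv. Appl. Math.} 33 (2004), 51--70; arXiv:math/0306396.

\bibitem{Ba} A. I. Barvinok, New algorithms for linear $k$-matroid intersection and matroid $k$-parity problems, {\em Math. Programming} 69 (1995), 449--470.

\bibitem{Be} F. A. Berezin, {\em The Method of Second Quantization}, Academic Press, New York, 1966.

\bibitem{BPT} Yu. Burman, A. Ploskonosov and A. Trofimova, Higher matrix-tree theorems, arXiv:1109.6625. See also: Matrix-tree theorems and discrete path integration, {\em Linear Algebra Appl.} 466 (2015), 64--82.

\bibitem{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, Grassmann integral representation for spanning hyperforests, {\em J. Phys. A} 40 (2007), 13799--13835; arXiv:0706.1509.

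\bibitem{Ch} S. Chaiken, A combinatorial proof of the all minors matrix tree theorem, {\em SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{HR} S. Hirschman and V. Reiner, Note on the Pfaffian matrix-tree theorem, {\em Graphs Combin.} 20 (2004), 59--63.

\bibitem{LT} J.-G. Luque and J.-Y. Thibon, Pfaffian and Hafnian identities in shuffle algebras, {\em Adv. Appl. Math.} 29 (2002), 620--646.

\bibitem{MV} G. Masbaum and A. Vaintrob, A new matrix-tree theorem, {\em Int. Math. Res. Not.} 2002, no. 27, 1397--1426.

\bibitem{MO} K. Matoya and T. Oki, Pfaffian pairs and parities: counting on linear matroid intersection and parity problems, arXiv:1912.00620.

\bibitem{Mo} J. W. Moon, Some determinant expansions and the matrix-tree theorem, {\em Discrete Math.} 124 (1994), 163--171.

\bibitem{OS} P. Orlik and L. Solomon, Combinatorics and topology of complements of hyperplanes, {\em Invent. Math.} 56 (1980), 167--189.

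\end{thebibliography}

\end{document}
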